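\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\ov}{\overline}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}

\title[$GL_3$ cusp forms and sums of three squares]{Shifted convolutions of $GL_3$ cusp forms with sums of three squares: beyond the exponent $5/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Hecke--Maass cusp form for $SL_3(\Z)$ with Fourier coefficients $A_f(1,n)$, let $r_3(n)$ count the representations of $n$ as a sum of three squares, and let $\phi$ be a smooth weight. For all $1\le h\le X$ we show that
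$$
\sum_{n\ge1}A_f(1,n+h)r_3(n)\phi\Big(\frac nX\Big)\ll_{f,\varepsilon}X^{\varepsilon}\min\big\{h^{\frac38}X^{\frac98},\,X^{\frac54-\frac3{88}}\big\}.
$$
This improves the exponent $11/8$ of Sun and the exponent $4/3$ announced by Hu and L\"u. We also show that the sum is $O(X^{5/6+\varepsilon})$ in mean square over $h$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Far less is known about shifted convolution sums of $GL_3$ cusp forms than about their $GL_2$ counterparts. Let $A_f(1,n)$ and $a_g(n)$ be the normalized coefficients of Hecke--Maass cusp forms for $SL_3(\Z)$ and $SL_2(\Z)$. Munshi \cite{M} obtained a power saving for their smoothed shifted convolution by using factorable moduli in Jutila's circle method \cite{J}. Xi \cite{X} sharpened his bound to
$$
\sum_{n\ge1}A_f(1,n)a_g(n+h)\phi\Big(\frac nX\Big)\ll X^{\frac{21}{22}+\varepsilon}.
$$
With the divisor function in place of $a_g$, Blomer and Li \cite{BL} obtained the exponent $41/42$. Hu and L\"u \cite{HL} lowered it to $21/22$, and also treated the representation numbers of binary quadratic forms.

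Write $r_k(n)$ for the number of representations of $n$ as a sum of $k$ squares. The shifted convolution of $r_k(n)$ with a $GL_2$ cusp form was estimated by Luo \cite{L} and by L\"u, Wu and Zhai \cite{LWZ}. Our subject is the $GL_3$ sum
$$
\mathscr S_h(X)=\sum_{n\ge1}A_f(1,n+h)r_3(n)\phi\Big(\frac nX\Big),
$$
for which the trivial bound is $X^{3/2+\varepsilon}$. By the Hardy--Littlewood--Kloosterman circle method, Sun \cite{S} proved
\begin{equation}\label{sun}
\mathscr S_h(X)\ll_{f,\varepsilon}X^{\frac32-\frac18+\varepsilon}\qquad(1\le h\le X).
\end{equation}
Jiang and L\"u \cite{JL} considered quadratic forms in four or more variables. For positive definite ternary forms, Hu and L\"u \cite[Section 1]{HL} have announced a saving of $1/6$. We prove the following.

\begin{theorem}\label{main}
Let $f$ be a Hecke--Maass cusp form for $SL_3(\Z)$, and let $\phi$ be smooth and supported in $[1/2,1]$, with $\phi^{(j)}\ll_j1$. For every $\varepsilon>0$ and all $1\le h\le X$,
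\begin{equation}\label{b1}
\mathscr S_h(X)\ll_{f,\varepsilon}h^{\frac38}X^{\frac98+\varepsilon}
\end{equation}
and
\begin{equation}\label{b2}
\mathscr S_h(X)\ll_{f,\varepsilon}X^{\frac54-\frac3{88}+\varepsilon}.
\end{equation}
\end{theorem}

\begin{theorem}\label{mean}
Under the same assumptions,
$$
\frac1X\sum_{1\le h\le X}|\mathscr S_h(X)|^2\ll_{f,\varepsilon}X^{\frac53+\varepsilon}.
$$
\end{theorem}

\begin{remark}
The saving $1/8$ in \eqref{sun} becomes $3/8$ for each fixed shift, and $25/88$ uniformly in the whole range. The bound \eqref{b1} is the stronger one when $h<X^{8/33}$.
\end{remark}

\begin{remark}
Square-root cancellation in the complete character sums of the problem leads only to $X^{5/4+\varepsilon}$; see Proposition \ref{P1}. Both parts of Theorem \ref{main} pass this limit by finding cancellation between different moduli.
\end{remark}

\begin{remark}
The natural goal is the square-root bound $\mathscr S_h(X)\ll X^{1+\varepsilon}$ for every $h$, and we do not prove it. By Theorem \ref{mean} it holds for all but $O(X^{2/3+\varepsilon})$ of the shifts $h\le X$. For a fixed shift, the remaining factor $X^{1/8}$ arises because the variable $s$ below is summed with absolute values.
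\end{remark}

The argument runs as follows. The cube of the theta series is an Eisenstein series, so $r_3(n)$ is a combination of characters $e(an/c)$ with $c\le X^{1/2+\varepsilon}$, up to a negligible error. We use this expansion instead of a Farey dissection. Consider the critical case $h=1$, $c\asymp C=X^{1/2}$. Voronoi summation and the evaluation of Sali\'e sums lead to
\begin{equation}\label{model}
\sum_{m\le C}\alpha(m)\sum_{c\asymp C}\ \sums_{v\bmod c}e\Big(\frac{2\ov v-mv^2}{c}\Big).
\end{equation}
Complete sums of this shape also occur in the work of Browning and Vinogradov \cite{BV}. Weil's bound shows that \eqref{model} is $O(C^{2+\varepsilon}\|\alpha\|_2)$.

To do better, we write $v\equiv t\ov s$ with $t,s\ll C^{1/2}$. By reciprocity the exponential becomes $e(-2s\ov c/t)e(mt^2\ov c/s^2)$, apart from a smooth factor. For fixed $s$, the sum over $m$ is a function of $c\ov t^2$ modulo $s^2$. The first factor has period $t$ in $c$. Poisson summation in $c$ therefore picks out only those Fourier coefficients of this function whose frequency is a multiple of $t$ of size $O(C)$. An integer has few divisors, so different values of $t$ are almost orthogonal. This bounds \eqref{model} by $C^{7/4+\varepsilon}\|\alpha\|_2$ and gives \eqref{b1}.

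Writing a residue as a ratio of small integers before applying reciprocity is a device that appears in Holowinsky and Nelson \cite{HN}. The partition of unity with which we do so is a geometric relative of the $\delta$-symbol of \cite{DFI}. The proof of \eqref{b2} is different: it adapts the method of Munshi \cite{M} and Xi \cite{X} to each dyadic range of $c$.

\medskip\noindent{\bf Notation.} We take $X$ large, and all positive parameters lie between two fixed powers of $X$. The value of $\varepsilon$ may change from line to line, and $A\lle B$ means $A\ll_{f,\varepsilon}X^\varepsilon B$. A quantity is \emph{negligible} if it is $O_A(X^{-A})$ for every $A$. A smooth function $V$ is \emph{flat} if it is supported in a fixed compact subset of $(0,\infty)$ and $V^{(j)}\ll_jX^{(j+1)\varepsilon}$. We write $\widehat V(\xi)=\int V(y)e(-\xi y)\,dy$, and $\widetilde V$ is the Mellin transform. A star restricts a sum to reduced residues. We often use that for a given $n$ there are $\lle1$ integers $r\mid n^\infty$ up to a fixed power of $X$.

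\section{Preliminaries on $GL_3$ cusp forms and Gauss sums}

Put $\fa(\ell)=\sum_{d\mid\ell}|A_f(1,d)|$. The Hecke relation $A_f(m,\ell)=\sum_{d\mid(m,\ell)}\mu(d)A_f(m/d,1)A_f(1,\ell/d)$ and the Rankin--Selberg bound (see \cite{G}) give
\begin{equation}\label{RS}
\sum_{m\le Y}\frac{|A_f(m,\ell)|^2}{m}\ll Y^\varepsilon\fa(\ell)^2,\qquad\sum_{\ell\le Y}\fa(\ell)^2\ll Y^{1+\varepsilon}.
\end{equation}
For any trigonometric polynomial $B(x)=\sum_{|m|\le M}\alpha(m)e(mx)$, orthogonality gives
\begin{equation}\label{LS}
\sum_{j\bmod q}|B(x+j/q)|^2\ll(q+M)\|\alpha\|_2^2.
\end{equation}

\begin{lemma}[Voronoi formula \cite{GL,MS}]\label{vor}
For $\psi\in C_c^\infty(0,\infty)$ and $(a,c)=1$,
$$
\sum_{n\ge1}A_f(1,n)e\Big(\frac{an}c\Big)\psi(n)=c\sum_\pm\sum_{\ell\mid c}\sum_{m\ge1}\frac{A_f(m,\ell)}{\ell m}S\Big(\ov a,\pm m;\frac c\ell\Big)\Psi_\pm\Big(\frac{\ell^2m}{c^3}\Big),
$$
where $\Psi_\pm(y)=\frac1{2\pi i}\int_{(\sigma)}y^{-s}\gamma_\pm(s)\widetilde\psi(-s)\,ds$ for any $\sigma\ge-1/2$. The gamma factors $\gamma_\pm$ depend only on $f$. They are holomorphic for $\Re s\ge-1/2$ by \cite{LRS}, and there they satisfy $\gamma_\pm(\sigma+i\tau)\ll_{f,\sigma}(1+|\tau|)^{3\sigma+3/2}$.
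\end{lemma}

\begin{lemma}\label{vor2}
Let $V$ be flat, $c\asymp C$, $(a,c)=1$ and $M=C^3X^{-1+\varepsilon}$. Up to a negligible error,
\begin{equation}\label{dual}
\sum_{n}A_f(1,n)e\Big(\frac{an}c\Big)V\Big(\frac nX\Big)=\Big(\frac Xc\Big)^{\frac12}\int\limits_{|\tau|\le X^\varepsilon}c^{3i\tau}\sum_{\ell\mid c}\sum_{0<|m|\le M/\ell^2}\alpha_\ell(m)S\Big(\ov a,m;\frac c\ell\Big)d\tau.
\end{equation}
The coefficients $\alpha_\ell(m)$ depend on $\tau$ but not on $a$ or $c$, and $\|\alpha_\ell\|_2\lle\fa(\ell)$. If $c\lle X^{1/2}$, then
\begin{equation}\label{L2}
\sums_{a\bmod c}\Big|\sum_nA_f(1,n)e\Big(\frac{an}c\Big)V\Big(\frac nX\Big)\Big|^2\lle cX.
\end{equation}
\end{lemma}

\begin{proof}
Taking $\sigma$ large in Lemma \ref{vor} removes the terms with $\ell^2m>M$. In the others take $\sigma=-1/2$. This gives \eqref{dual} with $\alpha_\ell(m)\lle|A_f(|m|,\ell)||m|^{-1/2}$, and \eqref{RS} bounds $\|\alpha_\ell\|_2$. Opening the Kloosterman sums and using \eqref{LS}, we get
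\begin{equation}\label{L2l}
\sum_{a\bmod c}\Big|\sum_m\alpha_\ell(m)S\Big(a,m;\frac c\ell\Big)\Big|^2\lle c\Big(\frac c\ell+\frac M{\ell^2}\Big)\fa(\ell)^2.
\end{equation}
If $c\lle X^{1/2}$ then $M\lle c$, and \eqref{L2} follows because $\fa(\ell)^2\lle\ell$.
\end{proof}

Define
$$
G(a;c)=\sum_{x\bmod c}e\Big(\frac{ax^2}c\Big),\qquad\omega_c(u)=\frac1c\sums_{a\bmod c}G(a;c)e\Big(\frac{-ha+u\ov a}c\Big).
$$

\begin{lemma}\label{gauss}
{\rm(1)} If $(c_1,c_2)=1$, then
$$
G(a_1c_2+a_2c_1;c_1c_2)=G(a_1;c_1)G(a_2;c_2),\qquad\omega_{c_1c_2}(u)=\omega_{c_1}(u\ov c_2^2)\,\omega_{c_2}(u\ov c_1^2).
$$

{\rm(2)} If $(a,c)=1$, then $|G(a;c)|\le\sqrt{2c}$, and $|G(a;c)|=\sqrt c$ when $c$ is odd.

{\rm(3)} For $l\ne0$, the function $c\mapsto c^{-1/2}G(l;c)$ has period $4|l|$.

{\rm(4)} If $(c,2h)=1$, then $\omega_c(u)=\big(\frac hc\big)\sum_{y^2\equiv-hu\,(c)}e(2y/c)$.

{\rm(5)} For all $c$ and $u$ we have $\omega_c(u)\ll c^\varepsilon(h,u,c)^{1/2}$.
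\end{lemma}

\begin{proof}
These facts are classical; see \cite[Chapter 4]{I} and \cite[Chapters 3 and 12]{IK}. Part (1) is the Chinese remainder theorem, and (2) is Gauss's evaluation. Part (3) follows from the Landsberg--Schaar relation
$$
G(l;c)=\Big(\frac c{2l}\Big)^{1/2}e\Big(\frac18\Big)\sum_{x\bmod2l}e\Big(-\frac{cx^2}{4l}\Big)\qquad(l>0).
$$
Part (4) is Sali\'e's formula. In (5) we may take $c$ to be a prime power. If $c$ is odd, then $c^{1/2}\omega_c(u)$ is a root of unity times a Kloosterman or Sali\'e sum, and the standard bounds apply. If $c=2^k\ge8$, then $c^{-1/2}G(a;c)$ is a bounded function of $a\bmod8$. In this case $c^{1/2}\omega_c(u)$ is a bounded combination of the sums $S(-h+jc/8,u;c)$ with $j\bmod8$.
\end{proof}

\begin{lemma}\label{r3}
For $n\ge1$,
$$
r_3(n)=\sqrt n\sum_{c\ge1}\frac1{c^2}W_{(c,4)}\Big(\frac c{\sqrt n}\Big)\sums_{a\bmod c}G(a;c)e\Big(\frac{an}c\Big),
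$$
where, for any $\sigma>1$,
\begin{equation}\label{W}
W_\delta(y)=\frac{12}{\sqrt\pi}\,\frac1{2\pi i}\int_{(\sigma)}\pi^{-\frac s2}\Gamma\Big(\frac{s+1}2\Big)\zeta(2s)(2^s-\delta^s)\Big(\frac1s+\frac1{s-1}\Big)y^{1-s}ds.
\end{equation}
\end{lemma}

\begin{proof}
For $N\ge1$ let $\rho_q(N)=\#\{x\bmod2q:x^2\equiv-N\ (4q)\}$ and
$$
\Lambda(s,N)=\Big(\frac N\pi\Big)^{\frac s2}\Gamma\Big(\frac{s+1}2\Big)\frac{\zeta(2s)}{\zeta(s)}\sum_{q\ge1}\frac{\rho_q(N)}{q^s}.
$$
By Zagier \cite[Proposition 3]{Z} and the class number formula, $\Lambda(s,N)$ is entire and invariant under $s\mapsto1-s$, and $\Lambda(1,N)=\sqrt\pi H(N)$, where $H$ is the Hurwitz class number. All these quantities vanish if $N\equiv1,2\pmod4$. Put $\Lambda(s)=\Lambda(s,4n)-2\Lambda(s,n)$. Gauss's formula $r_3(n)=12(H(4n)-2H(n))$ and a shift of contour to $\Re s=-2$ give
$$
r_3(n)=\frac{12}{\sqrt\pi}\Lambda(1)=\frac{12}{\sqrt\pi}\,\frac1{2\pi i}\int_{(3)}\Lambda(s)\Big(\frac1s+\frac1{s-1}\Big)ds.
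$$
Let $g_c=c^{-1}\sum^*_{a\bmod c}G(a;c)e(an/c)$. Detecting the congruences with additive characters, we find $\rho_q(4n)=\sum_{c\mid q}g_c$ and $2\rho_q(n)=\sum_{c\mid4q}g_c$. Hence
$$
\Lambda(s)=\Big(\frac n\pi\Big)^{\frac s2}\Gamma\Big(\frac{s+1}2\Big)\zeta(2s)\sum_{c\ge1}\frac{g_c}{c^s}\big(2^s-(c,4)^s\big)
$$
for $\Re s=3$, and we integrate term by term.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{mean}}

Insert Lemma \ref{r3} into $\mathscr S_h(X)$. The terms with $c>X^{1/2+\varepsilon}$ are negligible. For the others we make a smooth dyadic partition in $c$ and use \eqref{W} with $\sigma=1+\varepsilon$, truncated at height $X^\varepsilon$. Up to a negligible error, $\mathscr S_h(X)$ is then an integral of the quantities $X^{1/2}C^{-2}\mathscr D_h(C)$ with $1\le C\lle X^{1/2}$, against a measure of total mass $\lle1$. Here
\begin{equation}\label{D}
\mathscr D_h(C)=\sum_c\kappa(c)U\Big(\frac cC\Big)\sums_{a\bmod c}G(a;c)\sum_nA_f(1,n+h)e\Big(\frac{an}c\Big)V\Big(\frac nX\Big),
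\end{equation}
the factor $\kappa(c)\ll1$ depends only on $(c,4)$, and $U$, $V$ are flat with supports in $[1/2,2]$ and $[1/2,1]$. The measure and the functions $\kappa,U,V$ do not depend on $h$.

The following three estimates, for $C\lle X^{1/2}$ and $1\le h\le X$, are established in Sections \ref{s4}--\ref{s6}.

\begin{proposition}\label{P1}
We have $\mathscr D_h(C)\lle C^{7/2}$.
\end{proposition}

\begin{proposition}\label{P2}
If $h^{3/2}\le C$, then $\mathscr D_h(C)\lle X^{1/2}C^{9/4}h^{3/8}$.
\end{proposition}

\begin{proposition}\label{P3}
We have $\mathscr D_h(C)\lle X^{21/22}C^{3/2}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
If $C\ge h^{3/2}$, Proposition \ref{P2} bounds $X^{1/2}C^{-2}\mathscr D_h(C)$ by $XC^{1/4}h^{3/8}\lle X^{9/8}h^{3/8}$. If $C<h^{3/2}$, Proposition \ref{P1} bounds it by $X^{1/2}C^{3/2}\lle X^{9/8}C^{1/4}\le X^{9/8}h^{3/8}$. This proves \eqref{b1}. Propositions \ref{P1} and \ref{P3} together give
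$$
X^{\frac12}C^{-2}\mathscr D_h(C)\lle X^{\frac12}C^{-2}\big(C^{\frac72}\big)^{\frac14}\big(X^{\frac{21}{22}}C^{\frac32}\big)^{\frac34}=X^{\frac{107}{88}},
$$
which is \eqref{b2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mean}]
Fix $V_0\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/2,2]$, and put
\begin{align*}
F(x)&=\sum_nA_f(1,n)V_0\Big(\frac nX\Big)e(nx),\\
E(x)&=X\sum_c\kappa(c)U\Big(\frac cC\Big)\sum_{\substack{b\in\Z\\(b,c)=1}}G(b;c)\widehat V\Big(X\Big(x-\frac bc\Big)\Big).
\end{align*}
Unfolding and Fourier inversion show that
\begin{equation}\label{FE}
\mathscr D_h(C)=\int_0^1F(x)E(x)e(-hx)\,dx\qquad(1\le h\le X).
\end{equation}
Only the fractions within $X^{-1+\varepsilon}$ of $x$ matter in $E(x)$. There are $\lle1$ of them because $C^2\lle X$. By \eqref{L2} we therefore have
\begin{equation}\label{FE2}
\int_0^1|FE|^2\lle X^2C\int_{|\beta|\le X^{-1+\varepsilon}}\sum_{c\le2C}\ \sums_{b\bmod c}\Big|F\Big(\frac bc+\beta\Big)\Big|^2d\beta+1\lle X^2C^3.
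\end{equation}
Bessel's inequality gives $\sum_{h\le X}|\mathscr D_h(C)|^2\lle X^2C^3$. By \eqref{dual}, $\mathscr D_h(C)$ is negligible if $C<X^{1/3-\varepsilon}$. Minkowski's inequality now gives
$$
\Big(\sum_{h\le X}|\mathscr S_h(X)|^2\Big)^{1/2}\lle\max_{C\ge X^{1/3-\varepsilon}}X^{\frac32}C^{-\frac12}\lle X^{\frac43},
$$
as required.
\end{proof}

\section{Proof of Propositions \ref{P1} and \ref{P2}}\label{s4}

Apply \eqref{dual} in \eqref{D} with the flat weight $V(y-h/X)$, and open the Kloosterman sums. Put $B_\ell(x)=\sum_m\alpha_\ell(m)e(mx)$. For some $\tau$ and a new flat function $U$ we obtain
\begin{equation}\label{DB}
\mathscr D_h(C)\lle(XC)^{\frac12}\sum_{\ell\le2C}|\mathscr B_\ell|+1,\qquad\mathscr B_\ell=\sum_{\ell\mid c}\kappa(c)U\Big(\frac cC\Big)\sums_{z\bmod c/\ell}\omega_c(\ell\ov z)B_\ell\Big(\frac{z\ell}c\Big).
\end{equation}
Write $c=\ell rk$ with $r\mid(2h\ell)^\infty$ and $(k,2h\ell)=1$. If $z=z_0k+z_1r$, then Lemma \ref{gauss}(1) gives
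$$
\omega_c(\ell\ov z)=\omega_{\ell r}(\ell\ov{z_0k^3})\,\omega_k(\ov{z_1\ell r^3}).
$$
We evaluate the last factor by Lemma \ref{gauss}(4). With $K=C/(\ell r)$, the result is $\mathscr B_\ell=\sum_r\kappa(\ell r)\mathscr B_{\ell,r}$, where
\begin{equation}\label{Blr}
\mathscr B_{\ell,r}=\sum_{(k,2h\ell)=1}\Big(\frac hk\Big)U\Big(\frac kK\Big)\sums_{z\bmod r}\omega_{\ell r}(\ell\ov{zk^3})\sums_{y\bmod k}e\Big(\frac{2y}k\Big)B_\ell\Big(\frac zr-\frac{h\ov{\ell r^3y^2}}k\Big).
\end{equation}
For each $\ell$ there are $\lle1$ values of $r$. By Lemma \ref{gauss}(5), the factor $\omega_{\ell r}$ is $\lle(h,\ell)^{1/2}$.

\begin{proof}[Proof of Proposition \ref{P1}]
Expand $B_\ell$ and fix $m$. The sum over $y$ factors over the prime powers dividing $k$. At a prime $p\,\|\,k$ the factor has the form $\sum_y^*e((Ay+A'\ov y^2)/p)$ with $p\nmid A$, and Weil's theorem bounds it by $3\sqrt p$. The other factors are bounded trivially. So the sum over $y$ is $\lle(kk_\sharp)^{1/2}$, where $k_\sharp$ is the square-full part of $k$, and the sum of this bound over $k\le2K$ is $\lle K^{3/2}$. Since $\|\alpha_\ell\|_1\lle\fa(\ell)M^{1/2}/\ell$, we get
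$$
\mathscr B_{\ell,r}\lle\fa(\ell)M^{\frac12}\ell^{-\frac12}rK^{\frac32}\le\fa(\ell)\ell^{-2}M^{\frac12}C^{\frac32}.
$$
The proposition follows from \eqref{DB}, \eqref{RS} and $M\lle C^3/X$.
\end{proof}

Proposition \ref{P2} rests on the next estimate, which is proved in Section \ref{s5}. The model sum \eqref{model} is the case $d=r=g=\lambda=1$, $n=2$.

\begin{proposition}\label{key}
Let $d,r,g,n$ be positive integers with $d$ square-free, $(d,r)=1$ and $r\mid g$. Let $\chi$ be a real character modulo $d$. Let $\eta(z,k)$ be a function on $\Z/r\Z\times\Z/g\Z$ which vanishes for $(k,g)>1$ and satisfies $\sum_z|\eta(z,k)|^2\le1$ for all $k$. For $U$ flat and $B(x)=\sum_{|m|\le M}\alpha(m)e(mx)$, put
$$
\mathscr C=\sum_k\chi(k)U\Big(\frac kK\Big)\sum_{z\bmod r}\eta(z,k)\sums_{v\bmod k}e\Big(\frac{n\ov{gv}}k\Big)B\Big(\frac zr-\frac{\ov{dr}v^2}k\Big).
$$
Suppose that $\lambda>0$ satisfies
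\begin{equation}\label{hyp}
\lambda^2M\lle drK,\qquad n^2\lle g^2\lambda K.
\end{equation}
Then
$$
\mathscr C\lle\|\alpha\|_2\,r^{\frac12}K^{\frac74}\lambda^{-\frac14}\Delta^{\frac12},\qquad\Delta=\Big(1+\frac1\lambda\Big)\Big(1+\frac d\lambda\Big)(1+g\lambda).
$$
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P2}]
Write $h=h_0h_1^2$ and $h\ell=D_0D_1^2$ with $h_0,D_0$ square-free. Then $D_0\le h_0\ell$. Set
$$
b=(D_0,r),\quad d=\frac{D_0}b,\quad r'=\frac rb,\quad g=8\ell rh_1,\quad n=16h_1dD_1,\quad\lambda=\Big(\frac{d\ell}b\Big)^{\frac12}.
$$
Then $(d,r)=1$, and
\begin{equation}\label{lam}
\lambda\le h_0^{\frac12}\ell,\qquad\frac1\lambda\le\frac d\lambda=\Big(\frac{D_0}\ell\Big)^{\frac12}\le h_0^{\frac12},\qquad g\lambda\ge1.
\end{equation}
The substitution $y\equiv dD_1\ov{\ell rv}\pmod k$ in \eqref{Blr} gives
$$
2y\equiv n\ov{gv},\qquad h\ov{\ell r^3y^2}\equiv\ov{dr'}v^2\pmod k.
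$$
The integers $dg$ and $2h\ell$ have the same prime factors, and $8\mid g$. Hence $(\frac hk)\mathbf 1_{(k,2h\ell)=1}$ is the product of a real character $\chi$ modulo $d$ and a character modulo $g$. We put the latter, together with $\omega_{\ell r}$, into $\eta$.

Next write $z=z_1+bz_2$ with $0\le z_1<b$ and $z_2\bmod r'$. For each $z_1$, absorb $e(mz_1/r)$ into $\alpha_\ell(m)$. This splits $\mathscr B_{\ell,r}$ into $b$ sums of the form $\mathscr C$, with $r'$ in place of $r$ and $M/\ell^2$ in place of $M$. Each is multiplied by a factor $\lle(r'(h,\ell))^{1/2}$ that normalizes $\eta$. The conditions \eqref{hyp} hold, because $M\lle C$ and $h^{3/2}\le C$ give
$$
\frac{\lambda^2M}{\ell^2}\lle\frac{dC}{b\ell}=dr'K,\qquad\frac{n^2}{g^2}=\frac{4h\lambda^2}{(\ell r)^2}\le\frac{4h^{3/2}\lambda}{\ell r}\le4\lambda K.
$$
By \eqref{lam},
$$
\lambda^{-\frac14}\Delta^{\frac12}\ll g^{\frac12}h_0^{\frac14}\big(\lambda^{\frac14}+\lambda^{-\frac14}\big)\ll(\ell r)^{\frac12}\ell^{\frac14}h^{\frac38}.
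$$
Proposition \ref{key} therefore yields
$$
\mathscr B_{\ell,r}\lle\fa(\ell)(h,\ell)^{\frac12}\,r\Big(\frac C{\ell r}\Big)^{\frac74}(\ell r)^{\frac12}\ell^{\frac14}h^{\frac38}\le\frac{\fa(\ell)(h,\ell)^{1/2}}\ell\,C^{\frac74}h^{\frac38}.
$$
By Cauchy's inequality and \eqref{RS}, $\sum_{\ell\le2C}\fa(\ell)(h,\ell)^{1/2}/\ell\lle1$. Now \eqref{DB} completes the proof.
\end{proof}

\section{Estimation of the sum $\mathscr C$}\label{s5}

We first prove two lemmas. The first is an exact, smooth form of Dirichlet's approximation theorem.

\begin{lemma}\label{unity}
There is an even Schwartz function $w$ on $\R^2$ such that, for every lattice of covolume $1$, the sum of $w$ over its primitive vectors equals $1$.
\end{lemma}

\begin{proof}
The radial function $w_0(x)=(2\pi|x|^2-1)e^{-\pi|x|^2}$ satisfies $\widehat w_0=-w_0$. The dual of a planar lattice of covolume $1$ is a rotation of it. By Poisson summation, $w_0$ has sum $0$ over the lattice, and hence sum $1$ over its nonzero vectors. So we may take $w(x)=\sum_{j\ge1}w_0(jx)$. This function and its derivatives decay rapidly at infinity. Poisson summation in $j$ gives
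$$
w(x)=\frac12-\frac{2\pi}{|x|^3}\sum_{j\ge1}j^2e^{-\pi j^2/|x|^2},
$$
so $w$ extends smoothly to the origin.
\end{proof}

For a periodic function $\psi$ on $\Z$, let $\|\psi\|^2$ be the mean value of $|\psi|^2$. Let $\psi^{(q)}$ be the function obtained by averaging $\psi$ over each residue class modulo $q$.

\begin{lemma}\label{orth}
Let $q,P$ be positive integers, $L,T\ge1$ and $Y>0$. Let $H(x,y)$ be a function on $\Z/q\Z\times\R$, supported in $y\asymp Y$, with $Y^j\partial_y^jH\ll_jX^{O(1)}(X^\varepsilon T)^j$. Put
$$
\|H\|^2=\frac1{qY}\sum_{x\bmod q}\int|H(x,y)|^2dy.
$$
Let $t$ run over a set of integers in $[L,2L)$ coprime to $q$, and let $\psi_t\ll X^{O(1)}$ have period $Pt$. Assume that $\|\psi_t^{(q)}\|\le\delta_t\|\psi_t\|$ with $\sum_t\delta_t^2\lle1$. Then, up to a negligible error,
$$
\sum_t\sum_{c\in\Z}\psi_t(c)H\Big(c\ov t^2,\frac c{t^2}\Big)\lle YL^2\Big(1+\frac{qT}{YL^2}\Big)^{\frac12}\Big(1+\frac PY\Big)^{\frac12}\|H\|\Big(\sum_t\|\psi_t\|^2\Big)^{\frac12}.
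$$
\end{lemma}

\begin{proof}
Expand
$$
\psi_t(c)=\sum_{u\bmod Pt}\widehat\psi_t(u)e\Big(\frac{uc}{Pt}\Big),\qquad H(x,y)=\sum_{0\le b<q}H_b(y)e\Big(\frac{bx}q\Big),
$$
and fix integers $t^*$ with $t^*t^2\equiv1\pmod q$. Poisson summation in $c$ turns our sum into
$$
\sum_tt^2\sum_{0\le b<q}\sum_{u\in\Z}\widehat\psi_t(u)\widehat H_b\Big(-\frac\nu{Pq}\Big),\qquad\nu=Pqt^2\xi,\quad\xi=\frac u{Pt}+\frac{bt^*}q.
$$
The integer $\nu=t(qu+Pbtt^*)$ satisfies
\begin{equation}\label{nu}
t\mid\nu,\qquad\nu\equiv Pb\pmod q.
\end{equation}
Integration by parts allows us to assume $|\xi|\lle T/(YL^2)$.

To the terms with $\nu\ne0$ we apply Cauchy's inequality. Fix $t$ and the class of $u$ modulo $Pt$. As $b$ and $u$ vary, $\xi$ runs once through a coset of $q^{-1}\Z$. Hence
$$
\sum_{t,b,u}|\widehat\psi_t(u)|^2\lle\Big(1+\frac{qT}{YL^2}\Big)\sum_t\|\psi_t\|^2.
$$
By \eqref{nu} and the divisor bound, each pair $(b,\nu)$ with $\nu\ne0$ comes from $\lle1$ pairs $(t,u)$. Hence
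$$
\sum_{t,b,u}\Big|\widehat H_b\Big(-\frac\nu{Pq}\Big)\Big|^2\lle\sum_b\sum_{j\in\Z}\Big|\widehat H_b\Big(\frac jP-\frac bq\Big)\Big|^2\ll(P+Y)\sum_b\int|H_b|^2=(P+Y)Y\|H\|^2.
$$
Here we applied Parseval's identity to the periodization of $H_b(y)e(by/q)$ modulo $P$. These two estimates give the asserted bound.

If $\nu=0$, then $u/(Pt)=-bt^*/q$. The numbers $\widehat\psi_t(u)$ that occur are then Fourier coefficients of $\psi_t^{(q)}$, at distinct frequencies for distinct $b$. Also $\sum_b|\widehat H_b(0)|^2\ll Y^2\|H\|^2$. So these terms contribute $\ll YL^2\|H\|\sum_t\delta_t\|\psi_t\|$, which is acceptable by Cauchy's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Normalize $\|\alpha\|_2=1$. Cauchy's inequality in $(z,v)$, together with \eqref{LS} and \eqref{hyp}, gives
$$
\mathscr C\lle K^{3/2}(rK+M)^{1/2}\lle r^{1/2}K^2(1+d/\lambda^2)^{1/2}.
$$
This is enough if $K\lle\lambda+\lambda^{-1}$, since then $K^{1/4}\lle\lambda^{-1/4}(1+\lambda)^{1/2}$. We may thus assume $K\ge X^\varepsilon(\lambda+\lambda^{-1})$. Put
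$$
L_0=(\lambda K)^{1/2},\qquad Z=(K/\lambda)^{1/2}.
$$

\smallskip\noindent\emph{Step 1. Writing $v$ as a ratio.}
For $(v,k)=1$, consider the lattice with basis $(v,1)$, $(k,0)$. By Lemma \ref{unity},
$$
1=\sum_{(t',s')}w\Big(\frac{t'}{\sqrt{\lambda k}},\,s'\sqrt{\frac\lambda k}\Big),
$$
where $(t',s')$ runs over its primitive vectors. We insert this into $\mathscr C$. The vectors $(\pm k,0)$ and $(0,\pm k)$ have negligible weight. The others are $\pm(at,as)$ with $a,t\ge1$, $s\ne0$ and $(t,s)=1$, and we may assume
\begin{equation}\label{range}
at\lle L_0,\qquad a|s|\lle Z.
\end{equation}
Such a vector is a primitive lattice vector exactly when $at=vas-k\rho$ for an integer $\rho$ coprime to $as$. This forces $a=(k,as)$. Writing $k=ac$, we find that the conditions on $c$ and on $v\bmod ac$ are
\begin{equation}\label{det}
(c,st)=1,\qquad vs-c\rho=t,\qquad(v\rho,a)=1.
\end{equation}
For given $a,s,t,c$ there are at most $a$ solutions $v$. Because of $\chi$ and $\eta$ we may also assume $(ac,dg)=1$.

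Now fix $a$, $s$, the divisor $d_2=(d,t)$ and a dyadic range $L\le t<2L$. Put $d_1=d/d_2$ and
$$
q=d_1s^2,\qquad s_0=(s,(ra)^\infty),\qquad P=gas_0^2,\qquad Y=\frac K{aL^2}.
$$
Since $d$ is square-free, $(t,q)=1$. Factor $\chi=\chi_1\chi_2$ with $\chi_i$ modulo $d_i$.

\smallskip\noindent\emph{Step 2. Reciprocity.}
For $y\in\Q$ let $\{y\}_p\in\Z[1/p]/\Z$ be the $p$-component of $y$ in $\Q/\Z$, so that $y\equiv\sum_p\{y\}_p\pmod1$. We have $\ov{dr}v^2/k\equiv\sum_{p\mid k}\{v^2/(drk)\}_p$ and $n\ov{gv}/k\equiv\sum_{p\mid k}\{n/(gvk)\}_p$. By \eqref{det},
$$
\frac{v^2}{drk}-\frac{t^2}{dracs^2}=\frac{\rho(t+vs)}{dras^2},\qquad\frac n{gvk}-\frac{ns}{gact}=-\frac{n\rho}{gatv}.
$$
Both right-hand sides are $p$-integral if $p\mid c$ and $p\nmid a$. It follows that, modulo $1$,
\begin{equation}\label{rec}
\frac zr-\frac{\ov{dr}v^2}k\equiv\beta-\frac{t^2}{dracs^2},\qquad\frac{n\ov{gv}}k\equiv\theta+\frac{ns}{gact},
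\end{equation}
where
\begin{align}
\beta&=\frac zr-\sum_{p\mid a}\Big\{\frac{\rho(t+vs)}{dras^2}\Big\}_p+\sum_{p\mid drs,\ p\nmid a}\Big\{\frac{t^2}{dracs^2}\Big\}_p,\label{beta}\\
\theta&=-\sum_{p\mid a}\Big\{\frac{n\rho}{gatv}\Big\}_p-\sum_{p\mid gt,\ p\nmid a}\Big\{\frac{ns}{gact}\Big\}_p.\label{theta}
\end{align}
Multiply \eqref{beta} by $ra$, and use $-c\rho(t+vs)=t^2-v^2s^2$ at the primes dividing $(a,s)$. This gives
$$
ra\beta\equiv\sum_{p\mid ds}\Big\{\frac{t^2}{dcs^2}\Big\}_p\equiv\frac{\ov{d_2x}}q\pmod1,\qquad\text{where }x\equiv c\ov t^2\pmod q.
$$
Choose a set-theoretic right inverse of multiplication by $ra$ on $\Q/\Z$ that acts on each $p$-component separately. Let $\sigma(x)$ be its value at $\ov{d_2x}/q$. Then
$$
\beta=\sigma(x)+\frac j{ra}
$$
for a unique $j=j(z,v)$ modulo $ra$. This $j$ is determined by the components of $\beta$ and $\sigma(x)$ at the primes dividing $ra$.

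\smallskip\noindent\emph{Step 3. Periodicity in $c$.}
For $c\ge1$ coprime to $dgst$, define
$$
\psi_{t,j}(c)=\chi_2(c)\sum_{(z,v):\,j(z,v)=j}\eta(z,ac)e(\theta),
$$
where $v$ runs over the solutions of \eqref{det}. Write $t=t_0t_1$ with $t_0\mid(dga)^\infty$ and $(t_1,dga)=1$. The primes dividing $t_1$ contribute the factor $e(-ns\ov{gat_0c}/t_1)$ to $e(\theta)$. We claim that
\begin{equation}\label{per}
\psi_{t,j}(c)=e\Big(-\frac{ns\ov{gat_0c}}{t_1}\Big)\psi^\flat_{t,j}(c),\quad\text{where $\psi^\flat_{t,j}(c)$ depends only on $c\bmod Pt_0$.}
\end{equation}

Indeed, for fixed $z$ the following depend only on $c\bmod gs_0^2t_0$: the values $\chi_2(c)$ and $\eta(z,ac)$, the components of $\sigma(x)$ at $p\mid ra$, those of $\beta$ at $p\mid r$, and those of $\theta$ at $p\nmid at_1$. It remains to consider the first sums in \eqref{beta} and \eqref{theta}.

Let $\Z_a=\prod_{p\mid a}\Z_p$. The solutions of \eqref{det} correspond bijectively to the pairs of units $(v,\rho)$ of $\Z_a$ with $vs-c\rho=t$, two pairs being identified when their $\rho$'s agree modulo $as$. If $c$ is replaced by $c+uPt_0$, then
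$$
(v,\rho)\longmapsto(v+u\rho Pt_0/s,\ \rho)
$$
is a bijection from the old pairs to the new ones. Since $Pt_0/s\in ats\Z_a$, it preserves $\rho(t+vs)$ modulo $as^2$ and $\rho/v$ modulo $at$. It therefore preserves both sums, and \eqref{per} is proved.

Extend $\psi^\flat_{t,j}$ by periodicity, with the value $0$ on classes containing no integer coprime to $dgst$. Extend $\psi_{t,j}$ by \eqref{per}, with the value $0$ when $(c,t_1)>1$. Then $\psi_{t,j}$ has period $Pt$ and is supported on $(c,gt)=1$. As $t_1$ is coprime to $Pqt_0$, averaging over a class modulo $q$ produces a Ramanujan sum modulo $t_1$. Thus $\|\psi_{t,j}^{(q)}\|\le\delta_t\|\psi_{t,j}\|$ with $\delta_t\lle(n,t_1)/t_1$. There are $\lle1$ values of $t_0$, so $\sum_t\delta_t^2\lle1$.

For given $c$, the value of $j$ determines $\beta$. By \eqref{rec} it then determines $z$ and $v^2\bmod k$. Hence each $j$ arises from $\lle1$ pairs $(z,v)$, and $\sum_j|\psi_{t,j}(c)|^2\lle a$. Since $d_2\mid t$, we obtain
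\begin{equation}\label{psi}
\sum_j\sum_t\|\psi_{t,j}\|^2\lle\frac{aL}{d_2}\lle\frac{L_0}{d_2}.
\end{equation}

\smallskip\noindent\emph{Step 4. Application of Lemma \ref{orth}.}
By \eqref{hyp} we have $n|s|/(gK)\lle nZ/(gK)\lle1$. So the weight
$$
U\Big(\frac{ac}K\Big)\,w\Big(\frac{at}{\sqrt{\lambda ac}},\,as\sqrt{\frac\lambda{ac}}\Big)\,e\Big(\frac{ns}{gact}\Big)
$$
is a flat function of $ac/K$, uniformly in $t$. By Mellin inversion we may replace it by $w_t\cdot(c/t^2)^{i\tau}U_0(c/(t^2Y))$, at the cost of an integral over $|\tau|\le X^\varepsilon$. Here $w_t\lle1$ does not depend on $c$, and $U_0\in C_c^\infty(0,\infty)$ is fixed. Since $\chi_1$ is real, $\chi_1(c)=\chi_1(c\ov t^2)$. We are left with
$$
\sum_{j\bmod ra}\sum_t\sum_cw_t\,\psi_{t,j}(c)H_j\Big(c\ov t^2,\frac c{t^2}\Big),
$$
where
$$
H_j(x,y)=\mathbf 1_{(x,q)=1}\,\chi_1(x)\,y^{i\tau}U_0\Big(\frac yY\Big)B\Big(\sigma(x)+\frac j{ra}-\frac1{dras^2y}\Big).
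$$

Lemma \ref{orth} applies for each $j$, with $T=1+M/(dras^2Y)$. We have $YL^2=K/a$, and \eqref{range} gives $1/Y\lle\lambda/a$. Using \eqref{hyp} and \eqref{range}, we get
$$
T\lle\frac{Z^2}{a^2s^2},\qquad\frac{qT}{YL^2}\lle\frac d\lambda,\qquad\frac PY\lle g\lambda s_0^2.
$$
The points $\sigma(x)+j/(ra)$ are distinct elements of $(raq)^{-1}\Z/\Z$. So \eqref{LS} gives
$$
\sum_j\|H_j\|^2\ll ra+\frac Mq\lle d_2r\Big(1+\frac1\lambda\Big)\frac{Z^2}{s^2}.
$$
By Cauchy's inequality in $j$ and \eqref{psi}, the terms with the given $a,s,d_2,L$ contribute
$$
\lle\frac{s_0}{a|s|}\,r^{\frac12}KL_0^{\frac12}Z\Delta^{\frac12}=\frac{s_0}{a|s|}\,r^{\frac12}K^{\frac74}\lambda^{-\frac14}\Delta^{\frac12}.
$$
For each $a$ there are $\lle1$ possible values of $s_0$, and hence $\sum_ss_0/|s|\lle1$. Summing over $a$, $d_2$ and $L$ finishes the proof.
\end{proof}

\section{Proof of Proposition \ref{P3}}\label{s6}

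Put $P=X^{4/11}$, $R=X^{2/11}$ and $Q=PR=X^{6/11}$. In this section $q=pp'$ runs over the products of primes $p\in(P,2P]$ and $p'\in(R,2R]$ not dividing $h$. Then $\Phi=\sum_q\varphi(q)\gg Q^2/\log^2X$. Following Jutila \cite{J}, define
$$
I(x)=\frac X{2\Phi}\sum_q\sum_{\substack{a\in\Z\\(a,q)=1}}\mathbf 1_{|x-a/q|\le1/X}.
$$
Its mean value is $1$. For $n\ne0$, its $n$-th Fourier coefficient is $\ll\Phi^{-1}\min(1,X/|n|)\sum_{q\le4Q}(n,q)$. Hence $\int_0^1|1-I|^2\lle X/Q^2=X^{-1/11}$. By \eqref{FE} and \eqref{FE2},
\begin{equation}\label{jut}
\mathscr D_h(C)\lle X^{\frac{21}{22}}C^{\frac32}+\frac1{Q^2}\Big|\sum_q\sums_{a\bmod q}F\Big(\frac aq+\beta\Big)E\Big(\frac aq+\beta\Big)e\Big(-\frac{ha}q\Big)\Big|
\end{equation}
for some $|\beta|\le1/X$, which we now fix.

\begin{lemma}\label{Edual}
There are coefficients $\rho_q(n)$, independent of $a$ and with $\|\rho_q\|_2\lle1$, such that for $(a,q)=1$, up to a negligible error,
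$$
E\Big(\frac aq+\beta\Big)=X^{\frac12}C^{\frac32}\,\frac{G(a;q)}{\sqrt q}\sum_{|n|\le X^{1/11+\varepsilon}}\rho_q(n)e\Big(\frac{\ov{4a}n}q\Big).
$$
\end{lemma}

\begin{proof}
In the definition of $E$ put $l=bq-ac$. We may assume $|l|\le L=CQX^{-1+\varepsilon}$, and $L<R$. Since $c<q$ we have $l\ne0$. Hence $(lc,q)=1$ and $(b,c)=(l,c)$. By Lemma \ref{gauss}(1) and (2), $G(b;c)=G(a;q)G(l;cq)/q$. Lemma \ref{gauss}(2) and (3) now give
$$
E\Big(\frac aq+\beta\Big)=XC^{\frac12}\,\frac{G(a;q)}{\sqrt q}E_q(\ov a),\qquad E_q(x)=\sum_{0<|l|\le L}\ \sum_{c\equiv-lx\,(q)}\kappa_l(c)U_l\Big(\frac cC\Big).
$$
Here $\kappa_l\ll1$ has period $4|l|$, the function $U_l$ is flat, and neither depends on $a$. We use this formula to define $E_q(x)$ for all $x\bmod q$.

Since $LC\lle Q$, the divisor bound shows that the congruence $l_1c_2\equiv l_2c_1\pmod q$ has $\lle LC$ solutions in our ranges. So the mean square of $E_q$ is $\lle LC/Q\lle C^2/X$. For $|n|<q/2$, the coefficient of $e(\ov4nx/q)$ in $E_q(x)$ equals
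$$
\frac1q\sum_l\sum_c\kappa_l(c)U_l\Big(\frac cC\Big)e\Big(-\frac{\ov qnc}{4l}\Big)e\Big(\frac{nc}{4lq}\Big).
$$
By Poisson summation modulo $4|l|$, this is negligible unless $|n|\lle LQ/C\lle X^{1/11}$. Parseval's identity completes the proof.
\end{proof}

Apply \eqref{dual} to $F(a/q+\beta)$. Now $M=X^{7/11+\varepsilon}<P^2$, so only $\ell=1$ and $\ell=p'$ occur. By Lemma \ref{Edual}, $\sum_a^*|E(a/q+\beta)|^2\lle XC^3Q$. Cauchy's inequality, \eqref{L2l} and \eqref{RS} show that $\ell=p'$ contributes
$$
\lle Q^{-2}\sum_{p,p'}(XC^3Q)^{\frac12}(XP)^{\frac12}\fa(p')\lle XC^{\frac32}R^{-\frac12}=X^{\frac{10}{11}}C^{\frac32}
$$
to \eqref{jut}. For $\ell=1$ we open the Kloosterman sum and sum over $a$, which produces $\omega_q$. Cauchy's inequality in $m$ then bounds the contribution by
\begin{equation}\label{Tp}
\lle\frac{XC^{3/2}}{Q^2}\sum_p\mathscr T_p^{1/2},\qquad\mathscr T_p=\sum_{|m|\le M}\Big|\sum_{p'}\sums_{z\bmod q}\mu_q(z)e\Big(\frac{mz}q\Big)\Big|^2,
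\end{equation}
where $\mu_q(z)=q^{3i\tau}\sum_n\rho_q(n)\omega_q(\ov z+\ov4n)$ for some real $\tau$.

Majorize the range of $m$ by a nonnegative function whose Fourier transform has compact support, and apply Poisson summation. Writing $p_1,p_2$ for the two values of $p'$, we get
$$
\mathscr T_p\ll M\sum_{p_1,p_2}\ \sum_{|j|\ll X^{1/11}}\Big|\sums_{\substack{z_1\bmod pp_1,\ z_2\bmod pp_2\\z_1p_2-z_2p_1\equiv j\ (pp_1p_2)}}\mu_{pp_1}(z_1)\ov{\mu_{pp_2}(z_2)}\Big|,
$$
since $pp_1p_2/M\ll X^{1/11}$.

If $j=0$, then $p_1=p_2$ and $z_1=z_2$. Two applications of Parseval's identity give $\sum_z^*|\mu_q(z)|^2\le q\|\rho_q\|_2^2\lle Q$. So these terms contribute $\lle MRQ\lle X^{15/11}$.

If $j\ne0$, then $(j,pp_1p_2)=1$ and $p_1\ne p_2$, and the congruence determines $z_i\bmod p_i$. Expand both factors $\mu$, with variables $n_1,n_2$, and factor $\omega_{pp_i}$ by Lemma \ref{gauss}(1). By Lemma \ref{gauss}(4) the factors modulo $p_i$ are at most $2$ in absolute value. By the same lemma, the sum that remains modulo $p$ is
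\begin{equation}\label{curve}
\sum e\Big(\frac{2(\ov p_1y_1-\ov p_2y_2)}p\Big),
\end{equation}
taken over $y_i\in\mathbb F_p$ and $z_i\in\mathbb F_p^\times$ with $y_i^2=-h(\ov z_i+\ov4n_i)$ and $z_1p_2-z_2p_1=j$. Put $Y_i=4y_i^2+hn_i$, so that $z_i=-4h/Y_i$. Apart from at most four points, \eqref{curve} is a sum over the plane quartic
$$
jY_1Y_2=4h(p_1Y_1-p_2Y_2).
$$

We use Bombieri's theorem \cite[Theorem 6]{B} (see also \cite{CS}): the exponential sum of a linear form over a plane curve of bounded degree is $O(\sqrt p)$, provided that the form is not constant on any geometric component. Our quartic has leading form $16jy_1^2y_2^2$, so any line contained in it is parallel to a coordinate axis. The form $\ov p_1y_1-\ov p_2y_2$ is therefore nonconstant on every component, and \eqref{curve} is $O(\sqrt p)$. Since $\|\rho_q\|_1\lle X^{1/22}$, the terms with $j\ne0$ contribute
$$
\lle MR^2X^{\frac1{11}}X^{\frac1{11}}P^{\frac12}\lle X^{\frac{15}{11}}.
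$$

Thus $\mathscr T_p\lle X^{15/11}$, and the bound in \eqref{Tp} is $\lle XC^{3/2}Q^{-2}PX^{15/22}=X^{21/22}C^{3/2}$. In view of \eqref{jut}, this proves Proposition \ref{P3}.\qed

\end{document}
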